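\documentclass[prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An Exact Lower Bound on CP-Violation at the MOMENT\\
in the Presence of Non-Standard Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral current Non-Standard Interactions (NSI) can imitate the Dirac phase
$\delta$. Simulations have shown that MOMENT helps to remove this degeneracy
when the couplings are confined to narrow ranges. We prove a sharp lower bound
on the vacuum Jarlskog invariant in terms of the T asymmetries of neutrinos and
antineutrinos at two energies. In uniform matter it holds to all orders in all
eight NSI parameters, provided that no oscillation phase reaches $2\pi$. At
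MOMENT this admits a matter potential 39 times the standard one. Any such model
with the known mass splittings that reproduces the standard asymmetries at 300
and 600~MeV has the true sign of $\sin\delta$ and at least 98.8\% of the true
Jarlskog invariant, for every CP-violating $\delta$. We also derive an upper
bound, and a test of $\sin\delta=0$ that involves no oscillation parameter and
allows for finite energy resolution.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the three neutrino scheme, CP-violation in vacuum oscillations is controlled
by a single phase $\delta$. The experiments designed to measure it send their
beams through the Earth, so their interpretation depends on how neutrinos
interact with matter. Neutral current Non-Standard Interactions (NSI) can
imitate the effect of $\delta$ at T2K, NO$\nu$A and DUNE \cite{Huber,Danny}.

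MOMENT is a proposed muon decay beam with a baseline of 150~km
\cite{Cao,Blennow}. Bakhti and Farzan \cite{BF} found by simulation that
MOMENT, together with T2K and NO$\nu$A, can establish CP-violation at more than
$3\sigma$ for $\delta=270^\circ$ in spite of NSI. They constrained the
couplings by the $1\sigma$ ranges of a global fit and set the LMA-Dark solution
aside. The effect relies on the smallness of the matter potential. Ge and
Smirnov \cite{GS} estimated that such couplings still change the appearance
probability at MOMENT by about 10\%. A recent simulation of DUNE and MOMENT
\cite{Pusty} includes a sterile neutrino, but keeps only $\epsilon_{ee}$ and
$\epsilon_{e\mu}$.

One can instead look for observables in which the matter effect cancels. Cheng,
Kelly, Knobbe and Machado \cite{Cheng} combine DUNE and Hyper-Kamiokande so as
to remove any matter effect, without assuming three flavors. Their cancellation
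holds to first order in the potential. T asymmetries are another option
\cite{Kitano}. For standard matter, Bernab\'eu and Segarra \cite{BS} split them
into a genuine CPT-even part and a matter induced CPT-odd part. In a symmetric
profile a T asymmetry signals fundamental T-violation even with NSI \cite{SS},
but its origin may be a phase of the NSI rather than $\delta$. Yasuda
\cite{Yasuda} calculated the T asymmetry with NSI and noted that the new terms
have a different energy dependence. None of these works gives a bound on
$\delta$ that holds to all orders in general complex NSI.

The purpose of this paper is to derive such a bound. We show that NSI can
dilute a suitable two-energy estimate of the Jarlskog invariant, but can enhance
it only by a factor which is fixed by the same data. For standard data at
MOMENT this factor is below $1.01$. The bound does not weaken as the NSI grow,
up to a potential of 39 times the standard one, whereas the ranges of
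Ref.~\cite{BF} extend to 2.1 times the standard one. It covers both mass
orderings and the LMA-Dark solution, and requires no second baseline. Our
results concern oscillation probabilities. No experiment is simulated, and the
numbers quoted are evaluations of closed formulas.

In sec.~\ref{theo} we express the T asymmetry in a form suited to large NSI.
Sec.~\ref{char} specifies the setup and the observables. The bounds are stated
and proved in sec.~\ref{resul} and summarized in sec.~\ref{sum}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effects of neutral current NSI on the T asymmetry\label{theo}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We consider three flavors, standard production and detection, and constant
electron density $N_e$ along a baseline $L$. Define
\be
x=\frac{L}{2E},\qquad M=U\,{\rm Diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger,\qquad
W=\kappa_0\,[{\rm Diag}(1,0,0)+\epsilon],
\ee
where $\kappa_0=\sqrt2G_FN_eL$ and $\epsilon$ is any energy independent
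Hermitian matrix. With $\Phi(x)=xM+W$, neutrinos evolve with $e^{-i\Phi(x)}$
and antineutrinos with $e^{-i(xM-W)^*}=[e^{-i\Phi(-x)}]^*$. A single function
$A$ therefore gives both T asymmetries:
\be
\begin{split}
A_\nu&\equiv P(\nu_\mu\to\nu_e)-P(\nu_e\to\nu_\mu)=A(x),\\
A_{\bar\nu}&\equiv P(\bar\nu_\mu\to\bar\nu_e)-P(\bar\nu_e\to\bar\nu_\mu)=A(-x).
\end{split}
\ee

Let $\lambda_{ij}=\lambda_i-\lambda_j$ be the differences of the eigenvalues of
$\Phi$, and $\tilde J$ the Jarlskog invariant of its eigenvectors. Two standard
identities \cite{Jarlskog,KP,NHS} read
$A=-16\tilde J\prod_{i>j}\sin(\lambda_{ij}/2)$ and
${\rm Im}(\Phi_{e\mu}\Phi_{\mu\tau}\Phi_{\tau e})=\tilde J\prod_{i>j}\lambda_{ij}$.
Eliminating $\tilde J$, we have
\be\label{fact}
A(x)=\frac{C(x)}{G(x)},\qquad
C=-2\,{\rm Im}(\Phi_{e\mu}\Phi_{\mu\tau}\Phi_{\tau e}),\qquad
G=\prod_{i>j}\frac{\lambda_{ij}/2}{\sin(\lambda_{ij}/2)} .
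\ee
The numerator is a cubic polynomial whose leading coefficient does not involve
$W$:
\be\label{cubic}
C(x)=Ix^3+c_2x^2+c_1x+c_0,\qquad
I=-2J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}.
\ee
Here $J=\frac18\cos\theta_{13}\sin2\theta_{12}\sin2\theta_{13}
\sin2\theta_{23}\sin\delta$. For diagonal $W$ the other coefficients vanish,
which is the Naumov--Harrison--Scott identity \cite{NHS}. Off-diagonal NSI
violate it \cite{AP,Yasuda}. The sign of $I$ is that of $-\sin\delta$ for both
orderings. Moreover $I$ is unchanged by $M\to-M^*$, $W\to-W^*$, the
transformation behind the LMA-Dark solution \cite{CS}.

Four values of $C$ would determine $I$. The obstacle is that $G$ also depends
on the unknown couplings. We control it by the following representation. For a
Hermitian matrix $Y$, let $\spr Y$ be the largest minus the smallest
eigenvalue. This quantity obeys the triangle inequality.

\medskip\noindent{\bf Lemma.} {\it There is a random traceless Hermitian matrix
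$Z$, whose distribution is invariant under $Z\to-Z$ and under unitary
conjugation, such that $G=\av{e^{\Tr\Phi Z}}$ for every Hermitian $\Phi$ with
$\spr\Phi<2\pi$.}

\medskip\noindent
This is a matrix form of L\'evy's stochastic area formula \cite{Levy}. We give
a direct proof. Let $X_1,X_2,\dots$ be independent $3\times3$ matrices of
independent standard complex Gaussian entries, and put
$Z_N=\sum_{n\le N}[X_n,X_n^\dagger]/(2\pi n)$. Each term is traceless, has a
unitarily invariant distribution, and changes sign under the symmetry
$X_n\to X_n^\dagger$. The terms are independent, with zero mean and summable
variances, so $Z_N$ converges almost surely to a matrix $Z$ with the stated
symmetries.

By unitary invariance we can take $\Phi$ diagonal. Then
$\Tr\Phi[X,X^\dagger]=\sum_{i\ne j}\lambda_{ij}|X_{ij}|^2$. Since
$\av{e^{s|X_{ij}|^2}}=1/(1-s)$ for $s<1$,
\be
\av{e^{\Tr\Phi Z_N}}=\prod_{n\le N}\prod_{i>j}
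\left(1-\frac{\lambda_{ij}^2}{4\pi^2n^2}\right)^{-1},
\ee
which increases to $G$ by Euler's product for the sine. The same formula for
$s\Phi$, with $s>1$ and $s\spr\Phi<2\pi$, bounds the $s$-th moments of
$e^{\Tr\Phi Z_N}$ uniformly in $N$. The limit can thus be taken inside the
average. $\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characteristics of MOMENT and choice of observables\label{char}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $\mu^-$ mode of MOMENT supplies $\nu_\mu$ and $\bar\nu_e$, and the $\mu^+$
mode supplies $\bar\nu_\mu$ and $\nu_e$. Unlike a superbeam, it therefore has
access to $A_\nu$ and $A_{\bar\nu}$. We use two energies $E_1>E_2$, so that
$0<x_1<x_2$. Our condition on the size of the NSI is that the oscillation
phases at the lower energy stay within the first period:
\be\label{window}
\spr(x_2M\pm W)<2\pi .
\ee
By convexity, $\spr(xM+sW)<2\pi$ then holds for all $|x|\le x_2$ and
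$|s|\le1$. We measure the strength of the potential by
$w=\spr[{\rm Diag}(1,0,0)+\epsilon]$ and write $\varphi_k=x_k\spr M$.
Eq.~(\ref{window}) is guaranteed if $\varphi_2+w\kappa_0<2\pi$.

For illustration we take $L=150$~km and a density of 2.7~g/cm$^3$ with electron
fraction $1/2$, which give $\kappa_0=0.0783$. We set the largest and smallest
splittings to $2.5\times10^{-3}$ and $7.5\times10^{-5}$~eV$^2$, and choose
$E_1=600$~MeV and $E_2=300$~MeV. Then $\varphi_1=1.584$ and $\varphi_2=3.167$,
so Eq.~(\ref{window}) holds for all $w\le39$. Standard matter and its LMA-Dark
image have $w=1$. The ranges of Ref.~\cite{BF}, which include
$\epsilon_{ee}-\epsilon_{\mu\mu}<0.93$, $|\epsilon_{e\mu}|<0.16$,
$|\epsilon_{e\tau}|<0.26$ and $|\epsilon_{\mu\tau}|<0.02$, have $w<2.1$.

Put $t(x)=A(x)/x$. The observables are the CPT-even and CPT-odd parts of the
asymmetry \cite{BS}, divided by $x$:
\be
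p_k=\frac{A_\nu(E_k)-A_{\bar\nu}(E_k)}{2x_k},\qquad
q_k=\frac{A_\nu(E_k)+A_{\bar\nu}(E_k)}{2x_k},
\ee
so that $t(\pm x_k)=p_k\pm q_k$. Let $G_0(x)$ be the vacuum value of $G(x)$. It
depends only on the mass splittings, and for our choice $G_0(x_1)=1.230$ and
$G_0(x_2)=2.435$. We define the estimate
\be\label{est}
\hat I=\frac{p_2G_0(x_2)-p_1G_0(x_1)}{x_2^2-x_1^2},
\ee
which equals $I$ in vacuum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results\label{resul}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the main bound.

\medskip\noindent{\bf Result 1.} {\it Assume Eq.~(\ref{window}). If
$|p_2|>|p_1|+|q_1|+|q_2|$, then $\hat I$ is nonzero, has the sign of $p_2$, and}
\be\label{main}
\frac{I}{\hat I}\ \ge\ \sqrt{1-\eta^2},\qquad
\eta\equiv\frac{|q_1|+|q_2|}{|p_2|-|p_1|}<1 .
\ee

\noindent{\it Proof.} Set $a=\Tr MZ$ and $b=\Tr WZ$. By the Lemma,
$G(x)=\av{e^{xa+b}}$. Since $(a,b)$ and $(-a,-b)$ have the same distribution,
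$G_0(x)=\av{\cosh xa}$ and $G(\pm x)=G_+(x)\pm G_-(x)$, where
\be\label{Gpm}
G_+(x)=\av{\cosh xa\,\cosh b},\qquad G_-(x)=\av{\sinh xa\,\sinh b}.
\ee
Eqs.~(\ref{fact}) and (\ref{cubic}) give $t\,G=Ix^2+c_2x+c_1+c_0/x$. The even
part of this relation is free of $c_2$ and $c_0$:
\be\label{even}
Ix_k^2+c_1=\tfrac12\left[t(x_k)G(x_k)+t(-x_k)G(-x_k)\right]
=p_kG_+(x_k)+q_kG_-(x_k).
\ee
Subtracting the equations for $k=2$ and $k=1$ removes $c_1$:
\be\label{master}
(x_2^2-x_1^2)\,I=\av{f\cosh b+g\sinh b},\qquad (x_2^2-x_1^2)\,\hat I=\av f,
\ee
with
\be
f=p_2\cosh x_2a-p_1\cosh x_1a,\qquad g=q_2\sinh x_2a-q_1\sinh x_1a .
\ee
For given data, the NSI enter Eq.~(\ref{master}) only through $b$. The equation
is linear in $(I,\hat I,p_k,q_k)$, so we may suppose $p_2>0$. As $x_1<x_2$,
\be
f\ge(p_2-|p_1|)\cosh x_2a>0,\qquad
|g|\le(|q_1|+|q_2|)\cosh x_2a\le\eta f .
\ee
The minimum of $\cosh b-\eta|\sinh b|$ over real $b$ is $\sqrt{1-\eta^2}$.
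Hence $f\cosh b+g\sinh b\ge\sqrt{1-\eta^2}\,f$, and averaging gives
Eq.~(\ref{main}). $\square$

\medskip
In particular, $\sin\delta=0$ implies $|p_2|\le|p_1|+|q_1|+|q_2|$. When
$A_\nu(E_2)$ and $A_{\bar\nu}(E_2)$ have opposite signs, this reads
\be\label{test}
E_2\min\{|A_\nu(E_2)|,|A_{\bar\nu}(E_2)|\}\ \le\
E_1\max\{|A_\nu(E_1)|,|A_{\bar\nu}(E_1)|\}.
\ee
No mass, mixing angle, density or coupling appears in Eq.~(\ref{test}). Its
violation cannot be attributed to the phases of $\epsilon$.

These statements are sharp. Eq.~(\ref{main}) is an equality for $W=0$. For
Eq.~(\ref{test}), take $M_{\mu\tau}=m^2$, $W_{e\mu}=v$ and $W_{\tau e}=iv$ with
$m^2$ and $v$ real, and let all entries not fixed by hermiticity vanish. Then
$I=0$. The eigenvalues of $\Phi$ are $0$ and $\pm\Omega$, with
$\Omega^2=2v^2+m^4x^2$, and
\be
t(x)=-8v^2m^2\,\frac{\sin^2(\Omega/2)\sin\Omega}{\Omega^3}.
\ee
This is even in $x$, so $A_{\bar\nu}=-A_\nu$ exactly as for genuine
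CP-violation in vacuum. The CPT-even part at one energy is thus no evidence for
$\sin\delta\ne0$. For $v,m^2\to0$ we find $p_2/p_1\to1$, so the coefficient in
Eq.~(\ref{test}) cannot be lowered. For $2v^2=\pi^2$ and $m^2\to0$ we have
$\Omega-\pi\simeq m^4x^2/2\pi$ and $p_2/p_1\to x_2^2/x_1^2$. Eq.~(\ref{test})
is then violated while $\spr\Phi=2\Omega$ tends to $2\pi$ from above, so the
constant in Eq.~(\ref{window}) cannot be raised.

If the off-diagonal couplings are bounded, one energy is enough. Since
$G(-x)=\av{e^{xa-b}}$, the Cauchy--Schwarz inequality gives
\be\label{CS}
G(x)G(-x)\ge G_0(x)^2 .
\ee
Suppose $A_\nu A_{\bar\nu}<0$ at $E_2$. The two terms in the middle of
Eq.~(\ref{even}) then have the sign of $A_\nu$, and in modulus their arithmetic
mean is at least their geometric mean. The coefficient $c_1$ is a sum of three
terms like $-2\,{\rm Im}(M_{e\mu}W_{\mu\tau}W_{\tau e})$, and
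$|M_{\alpha\beta}|\le\frac12\spr M$ for $\alpha\neq\beta$. Therefore
\be\label{single}
{\rm sign}(A_\nu)\,Ix_2^3\ \ge\ G_0(x_2)\sqrt{|A_\nu A_{\bar\nu}|}
-\varphi_2\kappa_0^2\left(|\epsilon_{e\mu}\epsilon_{e\tau}|
+|\epsilon_{e\mu}\epsilon_{\mu\tau}|+|\epsilon_{e\tau}\epsilon_{\mu\tau}|\right).
\ee
The last term vanishes if only one off-diagonal coupling is present. In the
ranges of Ref.~\cite{BF} it is below $10^{-3}$, whereas $|I|x_2^3=0.061$ for
$|J|=0.033$.

We next bound $I$ from both sides, with no condition on the data.

\medskip\noindent{\bf Result 2.} {\it Let $\spr W\le\kappa<2\pi-\varphi_2$. With
$\Gamma(u)=(u/2)^2/\sin^2(u/2)$, define}
\be
D_k=\frac{\Gamma(\varphi_k+\kappa)+\Gamma(\varphi_k-\kappa)}2-\Gamma(\varphi_k),
\qquad
O_k=\frac{\Gamma(\varphi_k+\kappa)-\Gamma(\varphi_k-\kappa)}2 .
\ee
{\it Then}
\be\label{two}
(x_2^2-x_1^2)\,|I-\hat I|\le\sum_{k=1,2}\left(|p_k|D_k+|q_k|O_k\right).
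\ee
{\it If $p_1p_2\ge0$, the smaller of the two terms $|p_k|D_k$ can be omitted.}

\medskip\noindent{\it Proof.} For a rank one projector $\Pi$, the distribution
of $z=\Tr\Pi Z$ is symmetric and independent of $\Pi$. The Lemma gives
$\av{e^{uz}}=\Gamma(u)$. A Hermitian matrix with eigenvalues
$y_1\le y_2\le y_3$ can be written as
$Y=y_2+(y_3-y_2)\Pi_3-(y_2-y_1)\Pi_1$. As $Z$ is traceless, Minkowski's
inequality gives $\av{|\Tr YZ|^n}\le(\spr Y)^n\av{|z|^n}$. By H\"older's
inequality,
\be
\av{|x_ka|^j|b|^l}\le\varphi_k^j\,\kappa^l\,\av{|z|^{j+l}} .
\ee
Expanding Eq.~(\ref{Gpm}) in powers of $a$ and $b$ and resumming, we obtain
\be\label{DO}
\begin{split}
0\le G_+(x_k)-G_0(x_k)&\le\av{\cosh\varphi_kz\,(\cosh\kappa z-1)}=D_k,\\
|G_-(x_k)|&\le\av{\sinh\varphi_kz\,\sinh\kappa z}=O_k .
\end{split}
\ee
By Eqs.~(\ref{est}) and (\ref{even}), $(x_2^2-x_1^2)(I-\hat I)$ is the
difference between the values of $p_k(G_+-G_0)+q_kG_-$ at $k=2$ and $k=1$. This
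gives Eq.~(\ref{two}). If $p_1p_2\ge0$, the two terms with $p_k$ enter with
opposite signs. $\square$

\medskip
The error in Eq.~(\ref{two}) is proportional to the measured asymmetries, so it
sets no smallest detectable value of $\sin\delta$.

Let us now apply the bounds to the case studied in Ref.~\cite{BF}, in which the
true interactions are standard. We allow any $I_{\rm true}\ne0$. The true
asymmetry is given by $t=I_{\rm true}x^2/G$, so
\be
\frac{q_k}{p_k}=-\frac{G_-}{G_+},\qquad
r_k\equiv\frac{p_kG_0}{I_{\rm true}x_k^2}=\frac{G_0G_+}{G_+^2-G_-^2},
\ee
with the functions taken at $x_k$ for the true parameters. Eq.~(\ref{CS}) shows
that $G_0/G_+\le r_k\le G_+/G_0$. Eq.~(\ref{DO}) then gives
$|r_k-1|\le D_k/G_0$ and $|q_k/p_k|\le O_k/G_0$. For $\kappa=\kappa_0$ we have
$D_1=0.0010$, $D_2=0.0055$, $O_1=0.0268$ and $O_2=0.127$. Hence
\be
|r_1-1|<0.0009,\quad|r_2-1|<0.0023,\quad|q_1/p_1|<0.022,\quad|q_2/p_2|<0.053 .
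\ee
It follows that $0<p_1/p_2=r_1G_0(x_2)/[4r_2G_0(x_1)]<0.497$ and $\eta<0.128$.
Also $\hat I/I_{\rm true}=(4r_2-r_1)/3$ differs from 1 by less than $0.0034$.
By Result 1, every model with $w\le39$ and the same mass splittings that
reproduces the four asymmetries satisfies
\be\label{number}
\frac{J}{J_{\rm true}}\ge0.9966\,\sqrt{1-0.128^2}>0.988 .
\ee
Result 2, with $\kappa=w\kappa_0$, gives
$J/J_{\rm true}\le1.0034+0.549\,(D_2+0.053\,O_2+0.011\,O_1)$. Both bounds are
shown in Table~\ref{table}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
~Bound on $w$~ & $D_2$ & $O_2$ & $O_1$ & ~Bounds on $J/J_{\rm true}$~\\ \hline
2.1 & ~0.024~ & ~0.268~ & ~0.056~ & $0.988$ to $1.03$\\
5   & 0.142 & 0.658 & 0.136 & $0.988$ to $1.11$\\
10  & 0.623 & 1.485 & 0.289 & $0.988$ to $1.40$\\
39  & -- & -- & -- & above $0.988$\\ \hline
\end{tabular}
\caption{\label{table}Bounds on the Jarlskog invariant of any NSI model that
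reproduces the standard T asymmetries at 300 and 600~MeV for $L=150$~km. They
hold for every CP-violating true $\delta$ and for either mass ordering.}
\end{table}

For the benchmark of Ref.~\cite{BF}, $\delta=270^\circ$ and
$\theta_{23}=42.3^\circ$, let $\theta_{13}$ and $\sin2\theta_{12}$ be known and
leave $\theta_{23}$ free. Eq.~(\ref{number}) then requires
$\sin\delta<-0.983$. Every degenerate solution with $w\le39$ thus lies within
$11^\circ$ of the true phase.

A detector measures averages over energy, and the test (\ref{test}) has a
version for this case. For neutrinos ($\sigma=+$) and antineutrinos
($\sigma=-$), take two samples $k=1,2$. Suppose the two appearance channels in
each sample have been weighted to a common response, so that one measures
\be
\bar t_k^{\,\sigma}=\int R_k^\sigma(x)\,t(\sigma x)\,dx,\qquad
R_k^\sigma\ge0,\qquad\int R_k^\sigma\,dx=1,
\ee
over $0<x_{\min}\le x\le x_{\max}$. We require that sample 2 favors lower
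energies, in the sense that
\be\label{mlr}
R_2^\sigma(x)R_1^\sigma(y)\le R_1^\sigma(x)R_2^\sigma(y)\qquad\text{for }x<y .
\ee
This is the monotone likelihood ratio condition \cite{Karlin}. It holds, for
any flux and cross section, if the samples lie above and below a cut on an
energy reconstructed with a Gaussian error of fixed width. The responses may
overlap and may differ between $\nu$ and $\bar\nu$.

\medskip\noindent{\bf Result 3.} {\it Assume Eq.~(\ref{mlr}), and
Eq.~(\ref{window}) with $x_2$ replaced by $x_{\max}$. Let
$\ell_1=\max\{0,\bar t_1^{\,+},\bar t_1^{\,-}\}$ and
$\ell_2=\min\{\bar t_2^{\,+},\bar t_2^{\,-}\}$. If $\ell_2>\ell_1$, then
$I\ge(\ell_2-\ell_1)/x_{\max}^2>0$. The same holds with $(t,I)\to(-t,-I)$.}

\medskip\noindent{\it Proof.} Suppose not, and put $I_+=\max\{I,0\}$. We can
then choose $\ell$ with $\ell_1<\ell<\ell_2-I_+x_{\max}^2$. Define
\be
h(x)=t(x)-\frac{I_+x^2}{G(x)}-\ell .
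\ee
Since $G\ge1$, the average of $h(\sigma x)$ is negative in sample 1 and
positive in sample 2. Fix $\sigma$, and let $h_\pm\ge0$ be the positive and
negative parts of $h(\sigma x)$. The signs of the two averages imply
\be
\int R_2^\sigma h_+\int R_1^\sigma h_->\int R_1^\sigma h_+\int R_2^\sigma h_- .
\ee
If every point with $h_+>0$ were below every point with $h_->0$,
Eq.~(\ref{mlr}) would give the opposite inequality. So, for each $\sigma$, $h$
is negative at some point and positive at a point of larger $|x|$. We obtain
$y_1<y_2<0<y_3<y_4$ at which $h$ has the signs $(+,-,-,+)$.

The weights $\omega_i=y_i/\prod_{j\ne i}(y_i-y_j)$ have these same signs. For
any function $F$, the sum $\sum_i\omega_iF(y_i)$ is the third divided
difference of $xF(x)$. Since $xGh=C-I_+x^3-\ell xG$,
\be\label{contra}
0<\sum_i\omega_iG(y_i)h(y_i)=I-I_+-\ell\sum_i\omega_iG(y_i).
\ee
As $\sum_i\omega_i=\sum_i\omega_iy_i=0$, we may subtract from $G$ in the last
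sum its linear interpolant through $y_2$ and $y_3$. The function
$G(x)=\av{e^{xa+b}}$ is convex, so the remainder is nonnegative at $y_1$ and
$y_4$. The last sum is therefore nonnegative, which contradicts
Eq.~(\ref{contra}). $\square$

\medskip
For true energies above 200~MeV at MOMENT, Result 3 applies to all $w\le19$.

An error in the mean density only rescales $W$ and needs no treatment.
Variations along the path do give a correction, which can be bounded. Let the
potential be $[1+\zeta(s)]W$ for $0\le s\le1$, where $\zeta$ has zero mean and
$|\zeta|\le\zeta_0$. Put $Q(s)=\int_0^s\zeta$, so that $Q(0)=Q(1)=0$ and
$\int_0^1|Q|\le\zeta_0/4$. Factoring $e^{-iQW}$ out of the state turns the
generator into $x\,e^{iQW}Me^{-iQW}+W$ and leaves the final amplitudes
unchanged. This generator differs from $\Phi$ in operator norm by at most
$|Q|\,\|[W,xM]\|\le\frac12|Q|\spr W\spr(xM)$. By Duhamel's formula, each
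amplitude at $E_k$ changes by at most $\xi_k=\zeta_0\varphi_kw\kappa_0/8$. Each
asymmetry then differs from its uniform density value by at most
\be\label{dens}
2\xi_k\left(\sqrt{P_{\mu\to e}}+\sqrt{P_{e\to\mu}}\right)+2\xi_k^2 .
\ee

As an example, take $\zeta_0=5\%$ and $w\le2.1$, with probabilities below
$0.06$ at $E_2$ and below $0.03$ at $E_1$. Eq.~(\ref{dens}) gives at most
$0.0033$ and $0.0012$, respectively. The standard asymmetries for $|J|=0.033$
are above $0.0236$ at $E_2$ and below $0.0064$ at $E_1$ in modulus. After the
worst case correction, the left side of Eq.~(\ref{test}) exceeds 6.0~MeV and the
right side is below 4.6~MeV, so $\sin\delta=0$ is still excluded. The
correction grows with $w$, and we claim the full range $w\le39$ only for uniform
matter.

Experimental errors can be included without a prior on the NSI. Given a
confidence region for the four asymmetries on which the hypothesis of Result 1
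holds, the weakest value of the bound (\ref{main}) over that region is a
confidence bound on $I$. It has at least the same coverage for every $W$
obeying Eq.~(\ref{window}). We have not calculated the size of this region for
the nominal MOMENT exposure. It depends on the charge identification and the
backgrounds, and the two-energy test will need more events than the single
energy bound (\ref{single}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary\label{sum}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

MOMENT can separate $\delta$ from neutral current NSI even when the matter
effect is large. In uniform matter the T asymmetry is a cubic polynomial in
$1/E$, whose leading coefficient is the vacuum invariant, divided by a moment
generating function. The asymmetries of neutrinos and antineutrinos at two
energies eliminate the other three coefficients. Positivity then yields the
lower bound (\ref{main}), in which the NSI do not appear.

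The bound holds as long as the oscillation phases are below $2\pi$, and this
condition cannot be relaxed in general. If the true interactions are standard,
no potential up to 39 times the standard one can reproduce the asymmetries at
300 and 600~MeV with less than 98.8\% of the true Jarlskog invariant. For
$\delta=270^\circ$, degenerate solutions are confined to within $11^\circ$ of
the true phase. For the NSI ranges of Ref.~\cite{BF}, the same asymmetries fix
the invariant to within 3\%. We have also given a version of the test for finite
energy resolution and a bound on the effect of density variations. The
derivations apply to any muon decay beam in the first oscillation period. They
do not cover sterile neutrinos, energy dependent potentials, or new interactions
at the source and detector.

\begin{thebibliography}{99}

\bibitem{Huber} D.~V.~Forero and P.~Huber, arXiv:1601.03736.

\bibitem{Danny} J.~Liao, D.~Marfatia and K.~Whisnant, arXiv:1601.00927.

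\bibitem{Cao} J.~Cao {\it et al.}, Phys.\ Rev.\ ST Accel.\ Beams {\bf 17}
(2014) 090101 [arXiv:1401.8125].

\bibitem{Blennow} M.~Blennow, P.~Coloma and E.~Fern\'andez-Mart\'inez,
arXiv:1511.02859.

\bibitem{BF} P.~Bakhti and Y.~Farzan, JHEP {\bf 1607} (2016) 109
[arXiv:1602.07099].

\bibitem{GS} S.-F.~Ge and A.~Yu.~Smirnov, JHEP {\bf 1610} (2016) 138
[arXiv:1607.08513].

\bibitem{Pusty} S.~K.~Pusty, T.~Guin and R.~Mohanta, arXiv:2609.36696.

\bibitem{Cheng} T.~Cheng, K.~J.~Kelly, M.~Knobbe and P.~A.~N.~Machado,
arXiv:2610.37744.

\bibitem{Kitano} R.~Kitano, J.~Sato and S.~Sugama, arXiv:2407.05807.

\bibitem{BS} J.~Bernab\'eu and A.~Segarra, arXiv:1901.02761; see also
Phys.\ Rev.\ Lett.\ {\bf 121} (2018) 211802 [arXiv:1806.07694].

\bibitem{SS} T.~Schwetz and A.~Segarra, arXiv:2112.08801.

\bibitem{Yasuda} O.~Yasuda, arXiv:2502.04704.

\bibitem{Jarlskog} C.~Jarlskog, Phys.\ Rev.\ Lett.\ {\bf 55} (1985) 1039.

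\bibitem{KP} P.~I.~Krastev and S.~T.~Petcov, Phys.\ Lett.\ B {\bf 205}
(1988) 84.

\bibitem{NHS} V.~A.~Naumov, Int.\ J.\ Mod.\ Phys.\ D {\bf 1} (1992) 379;
P.~F.~Harrison and W.~G.~Scott, Phys.\ Lett.\ B {\bf 476} (2000) 349
[hep-ph/9912435].

\bibitem{AP} A.~M.~Abdullahi and S.~J.~Parke, arXiv:2212.12565.

\bibitem{CS} P.~Coloma and T.~Schwetz, arXiv:1604.05772.

\bibitem{Levy} P.~L\'evy, in {\it Proceedings of the Second Berkeley Symposium
on Mathematical Statistics and Probability} (1951), p.~171; see also Ph.~Biane
and M.~Yor, Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ {\bf 23} (1987) 359.

\bibitem{Karlin} S.~Karlin, {\it Total Positivity} (Stanford University Press,
1968).

\end{thebibliography}
\end{document}
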